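\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[MCF with rough initial data]{Mean curvature flow of entire graphs\\ with rough initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the initial trace problem for the mean curvature flow of graphs over $\R^n$, $n\geq 2$. Every distribution is the initial trace of a smooth entire solution, and no trace determines the solution. There is even a nonzero bounded periodic solution that starts from zero outside a closed set of Hausdorff dimension $n-1$, while sets of zero $(n-1)$-dimensional measure are removable. For periodic data in $W^{1,p}$, solutions exist for all $p\geq 1$, and uniqueness holds exactly when $p\geq n$. The main constructions rest on the observation of Drugan--Nguyen that shrinking tori remove thin spikes of any height.
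\end{abstract}

\maketitle

\section{Introduction}

Throughout this note, a {\bf solution} is a smooth function $u:\R^n\times(0,\infty)\to\R$ whose graph moves by mean curvature,
\begin{equation}
\label{eq:mcf}
u_t=a^{ij}(Du)\,u_{ij},\qquad a^{ij}(q)=\delta^{ij}-\frac{q_iq_j}{1+|q|^2}.
\end{equation}
The {\bf initial trace problem} asks which objects $u_0$ occur as weak limits of $u(\cdot,t)$ as $t\to0$, and whether $u_0$ determines $u$. For nonnegative solutions to the heat equation, the answer is Widder's theorem \cite{Wid}: there is always a limiting measure, and it determines the solution.

When $n=1$, the equation has the divergence form $u_t=(\arctan u_x)_x$, and much of the linear picture survives. Periodic solutions contract in $L^1$, so they are determined by an $L^1$ trace. Chou--Kwong \cite{CK} constructed solutions from data in $L^p_{loc}$, $p>1$. Sobnack--Topping \cite{ST} reached $L^1$ by showing that the area under a graph controls the solution after a waiting time, and Sobnack \cite{Sob} reached Radon measures without atoms.

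For $n\geq2$, the theory has been confined to continuous graphs. Ecker--Huisken \cite{EH1,EH2} proved existence for locally Lipschitz data, and interior gradient estimates extend this to continuous data \cite{ES,CM,Clu}. Later work on existence and uniqueness \cite{KL,DS,CHN,LS} stays within these classes. To our knowledge, it was not known whether every bounded measurable function is the initial value of a solution, or whether a bounded solution that tends to zero almost everywhere must vanish. Our first two theorems answer these questions.

\begin{theorem}
\label{thm:trace}
Let $n\geq2$. Let $u_0$ be a distribution on $\R^n$, let $g$ be a bounded, uniformly continuous function, and let $\ve>0$. There are a solution $u$, bounded on $\R^n\times[\tau,\infty)$ for every $\tau>0$, and a time $t_1<\ve$ such that
\[
u(\cdot,t)\to u_0 \text{ as distributions when } t\to0,\qquad |u(\cdot,t_1)-g|\leq\ve \text{ on }\R^n.
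\]
If $u_0\in L^p_{loc}(\R^n)$, $1\leq p<\infty$, we can arrange that the convergence holds in $L^p_{loc}$ and almost everywhere.
\end{theorem}

\begin{theorem}
\label{thm:zero}
Let $n\geq2$.
\begin{enumerate}
\item[(a)] For all $M,\ve>0$, there are a closed set $K\subset\R^n$ of Hausdorff dimension $n-1$ and a $\Z^n$-periodic solution $0\leq u\leq M$ such that
\[
u(\cdot,t)\to0 \text{ locally uniformly on }\R^n\setminus K \text{ as } t\to0,
\]
and $u(\cdot,t)\geq M-\ve$ for all $t\geq\ve$.
\item[(b)] Let $K\subset\R^n$ be closed with $\cH^{n-1}(K)=0$, and let $u_0$ be continuous on $\R^n$. A solution that tends to $u_0$ locally uniformly on $\R^n\setminus K$ does so on all of $\R^n$. If $u_0=0$, then $u\equiv0$.
\end{enumerate}
\end{theorem}

Restarting the solution in (a) at a small positive time shows that no $L^p$ norm of the data, $p<\infty$, bounds the solution at any later time. Thus the delayed estimates of \cite{ST} have no analogue in terms of volume when $n\geq2$. The third theorem shows how much control on the gradient restores uniqueness. We identify periodic functions with functions on $\T^n=\R^n/\Z^n$.

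\begin{theorem}
\label{thm:sobolev}
Let $n\geq2$ and $1\leq p<\infty$.
\begin{enumerate}
\item[(a)] For every $u_0\in W^{1,p}(\T^n)$, there is a periodic solution with $u(\cdot,t)\to u_0$ in $W^{1,p}(\T^n)$ as $t\to0$.
\item[(b)] This solution is unique if $p\geq n$, or if $u_0$ is continuous.
\item[(c)] There is a bounded periodic function $u_0$, smooth outside $\Z^n$, that has two such solutions for every $p<n$.
\end{enumerate}
\end{theorem}

The failures of uniqueness above are local. They are unrelated to the question of growth at infinity studied in \cite{DS}.

Our starting point is an idea of Drugan--Nguyen \cite{DN}. They put one thin spike in each cell of a lattice and surrounded it with Angenent's shrinking torus \cite{Ang}. The tori cut the spikes down in a time that does not depend on their height, so the flow loses volume that the heat flow retains. We let the spikes fill almost all of their cells. The tori then run into neighboring spikes, but narrow trenches between the cells, protected by grim reapers, allow us to treat each cell separately. After a short time, the solution is governed by its initial values in the trenches, a set of very small measure. Repeating this step on a sequence of time scales that tends to zero gives Theorems \ref{thm:trace} and \ref{thm:zero}(a). The positive results come from Brakke's clearing-out lemma, which shows that sufficiently thin spikes have no effect. The example in Theorem \ref{thm:sobolev}(c) is modeled on the double cones with several evolutions in \cite{ACI}.

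\section{Shrinking tori and grim reapers}
\label{sec:barriers}

From now on $n\geq2$. We use three standard facts.
\begin{enumerate}
\item[(F1)] Every Lipschitz function $f$ on $\R^n$ is the initial value of a solution with bounded gradient, continuous up to $t=0$ \cite{EH1,EH2}. Such solutions obey the comparison principle. In particular, $\inf f\leq u\leq\sup f$, and $u$ is periodic if $f$ is.
\item[(F2)] A sequence of solutions that is uniformly bounded on each compact subset of $\R^n\times(0,\infty)$ has a subsequence that converges smoothly on these subsets. This follows from the interior estimates in \cite{CM,EH2}. The solutions may be defined only for $t\geq s_N$, with $s_N\to0$.
\item[(F3)] If $u(\cdot,0)\leq a$ on $B_\rho(x)$, comparison with the shrinking sphere of radius $\rho$ centered at $(x,a+\rho)$ gives
\[
u(x,t)\leq a+2nt/\rho\qquad\text{for } 0\leq t<\rho^2/2n.
\]
\end{enumerate}
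Since $-u$ is a solution whenever $u$ is, each upper bound has a matching lower bound.

Fix a smooth nonincreasing function $\psi$ on $(0,\infty)$ with $\psi(s)=-\log s$ near $0$ and $\psi(s)=0$ for $s\geq1/2$. Its graph resembles half of a grim reaper, and it satisfies
\begin{equation}
\label{eq:psi}
|\psi''|\leq C(1+\psi'^2).
\end{equation}

The next two propositions share the following setting. Let $0<w\leq1$, and let $\mathcal Q$ be a locally finite family of closed cubes with sides parallel to the axes. We assume that their mutual distances, in the maximum norm, are at least $2w$. For $Q\in\mathcal Q$, let $Q^w$ be its open $w$-neighborhood in this norm. The open cubes $Q^w$ are then disjoint. Let $g$ be a bounded smooth function with $|Dg|+|D^2g|\leq L$, and let $u$ be a bounded solution, continuous up to $t=0$, with
\[
u(\cdot,0)\leq g\quad\text{outside }\bigcup_{Q\in\mathcal Q}Q.
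\]
We think of the graph over each $Q$ as a {\bf spike}. The constants $C$ depend only on $n$ and $L$, and not on the height of the spikes.

\begin{proposition}
\label{prop:trench}
Outside the union of the cubes $Q^w$, we have $u(\cdot,t)\leq g+Ct/w$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Let $d$ be the distance to $\bigcup Q$ in the maximum norm. For $0<\delta<1$, put $G=g+\delta\sqrt{1+|x|^2}$ and
\[
U=G+w\,\psi(d/w)+\Lambda t/w\qquad\text{on }\{d>0\}.
\]
It suffices to show that $u<U$ for some $\Lambda=\Lambda(n,L)$ and to let $\delta\to0$. The inequality holds at $t=0$, and $U\to\infty$ as $d\to0$ or $|x|\to\infty$. If it ever fails, then $u$ touches $U$ for a first time at some point $(x,t)$. There $u_t\geq\Lambda/w$.

If $d(x)>w/2$, the middle term of $U$ vanishes near $x$, so $u_t\leq a^{ij}(Du)G_{ij}\leq C$. Otherwise, $d$ is the distance to a single cube near $x$, so it is the maximum of $2n$ affine functions of the form $\pm x_j+\text{const}$. Choose one that attains the maximum at $x$, and put it in place of $d$. This does not decrease $U$ near $x$, and does not change it at $x$. At the touching point we obtain
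\[
Du=DG\pm\psi'e_j,\qquad D^2u\leq D^2G+\frac{\psi''}{w}\,e_j\otimes e_j .
\]
Since $|DG|\leq C$,
\[
a^{jj}(Du)=\frac{1+\sum_{i\neq j}G_i^2}{1+|Du|^2}\leq\frac{C}{1+\psi'^2},
\]
and \eqref{eq:psi} gives $u_t\leq C/w$. Both cases are impossible when $\Lambda$ is large.
\end{proof}

Angenent \cite{Ang} constructed a closed embedded hypersurface $S^{n-1}\times S^1\subset\R^n\times\R$ that is invariant under rotations about the vertical axis, misses this axis, and shrinks homothetically to the origin. We scale it so that it lies outside the cylinder $\{|x|\leq\sqrt n\}$. Let $C_0$ be its extinction time, and choose $C_1$ so that it lies between the heights $\pm C_1$. These two constants depend only on $n$.

\begin{proposition}
\label{prop:torus}
If $Q\in\mathcal Q$ and the side of $Q^w$ is at most $r$, then
\[
u(\cdot,C_0r^2)\leq g+C(r+r^2/w)\quad\text{in }Q^w.
\]
\end{proposition}

\begin{proof}
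Put $t_*=C_0r^2$. By Proposition \ref{prop:trench}, we have $u\leq b$ on $\partial Q^w\times[0,t_*]$, where $b=\sup_{Q^w}g+Ct_*/w$. Let $x_Q$ be the center of $Q$. Dilate the torus by $r$ and center it at $(x_Q,b+2C_1r)$. Until it vanishes at time $t_*$, it lies strictly above height $b$ and below height $b'=b+3C_1r$.

We compare it only with the part of the graph over $\overline{Q^w}$. This compact hypersurface is disjoint from the torus at $t=0$, and its boundary never meets the torus. By the comparison principle, the two remain disjoint for $t<t_*$.

Under the homothety, each point of the torus moves along a segment toward the center. Its projection enters $\overline{Q^w}$ through $\partial Q^w$, where the point is above the graph. It therefore stays above the graph from then on. Applying this to one orbit of the rotation group, we find a continuous radius $R(t)$, with $R(0)>\sqrt n\,r$ and $R(t_*)=0$, such that
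\[
u(x,t)\leq b'\quad\text{for } x\in\overline{Q^w},\ |x-x_Q|=R(t),\ t<t_*.
\]
The region $\{x\in Q^w:|x-x_Q|>R(t)\}$ is empty at $t=0$, and $u\leq b'$ on its boundary. The maximum principle gives $u\leq b'$ in this region. Letting $t\to t_*$, we obtain $u(\cdot,t_*)\leq b'$ in $Q^w$. Since the oscillation of $g$ on $Q^w$ is at most $Cr$, the claim follows.
\end{proof}

\section{A solution with prescribed initial trace}

In this section we prove Theorem \ref{thm:trace}. Let $\mathcal B$ be the space of smooth functions on $\R^n$ that are bounded together with all their derivatives. We first construct a solution that follows an arbitrary sequence $f_1,f_2,\ldots\in\mathcal B$ as $t\to0$. Put $\ve_k=2^{-k-1}\ve$.

\subsection{The graphs $g_k$}
Let $g_1=f_1$, and suppose that $g_k\in\mathcal B$ has been chosen. For a small number $r>0$, put $w=r^{3/2}$ and consider the cubes
\[
Q_m=rm+[w,r-w]^n,\qquad m\in\Z^n.
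\]
Choose a smooth $r\Z^n$-periodic function $0\leq\chi\leq1$ that vanishes outside these cubes and equals $1$ on $[2w,r-2w]^n$. We define
\[
g_{k+1}=(1-\chi)\,g_k+\chi\, f_{k+1}.
\]
Thus $g_{k+1}$ agrees with $g_k$ in the trenches, and it agrees with $f_{k+1}$ outside a set of density $O(\sqrt r)$. Put $\tau_k=C_0r^2$. We take $r$ so small that $\tau_k\leq\ve_k$, that
\begin{equation}
\label{eq:close}
\|g_{k+1}-f_{k+1}\|_{L^{k+1}(B_{k+1})}\leq2^{-k-1},
\end{equation}
and that the following proposition holds.

\begin{proposition}
\label{prop:step}
If $r$ is small enough, every bounded solution $v$ that is continuous up to $t=0$ and has $|v(\cdot,0)-g_{k+1}|\leq\eta$ satisfies
\begin{gather*}
|v(\cdot,\tau_k)-g_k|\leq\eta+\ve_k,\\
|v(\cdot,t)-f_{k+1}|\leq|g_k-f_{k+1}|+\eta+\ve_k\quad\text{for }0\leq t\leq\tau_k.
\end{gather*}
\end{proposition}

\begin{proof}
Outside the cubes $Q_m$, we have $|v(\cdot,0)-g_k|\leq\eta$. Propositions \ref{prop:trench} and \ref{prop:torus}, applied to $\pm v$ and $\pm g_k+\eta$, give $|v(\cdot,\tau_k)-g_k|\leq\eta+C\sqrt r$. Here $C$ depends only on $n$ and $g_k$.

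Next, $g_{k+1}$ lies between $\min(g_k,f_{k+1})$ and $\max(g_k,f_{k+1})$. These functions are Lipschitz and do not depend on $r$. By (F3) with $\rho=\sqrt r$, the solution stays between them for $t\leq\tau_k$, up to an error $\eta+O(\sqrt r)$.
\end{proof}

\subsection{Evolution by mean curvature flow}
Set $t_k=\sum_{j\geq k}\tau_j$, so that $t_1<\ve$ and $t_k\downarrow0$. Let $u^N$ be the solution on $[t_N,\infty)$ with $u^N(\cdot,t_N)=g_N$. We apply Proposition \ref{prop:step} for $k=N-1,\ldots,1$ in turn. Since $\sum_{j\geq k}\ve_j=2^{-k}\ve$, we find for $k<N$ that
\begin{gather}
\label{eq:attk}
|u^N(\cdot,t_k)-g_k|\leq2^{-k}\ve,\\
\label{eq:between}
|u^N(\cdot,t)-f_{k+1}|\leq|g_k-f_k|+|f_k-f_{k+1}|+2^{-k}\ve\quad\text{for }t_{k+1}\leq t\leq t_k.
\end{gather}
In particular, $|u^N|\leq\sup|g_k|+\ve$ for $t\geq t_k$. By (F2), a subsequence converges to a solution $u$. It satisfies the same bound, as well as \eqref{eq:attk} and \eqref{eq:between} for all $k$.

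\subsection{The initial trace}
Choose $f_1\in\mathcal B$ with $|f_1-g|\leq\ve/2$. Then \eqref{eq:attk} gives $|u(\cdot,t_1)-g|\leq\ve$. By \eqref{eq:close}, the differences $g_k-f_k$ tend to zero almost everywhere and in $L^p_{loc}$ for every $p<\infty$.

If $u_0\in L^p_{loc}$, choose $f_k\in C_c^\infty$ for $k\geq2$ so that $f_k\to u_0$ in $L^p_{loc}$ and almost everywhere. By \eqref{eq:between}, $u(\cdot,t)\to u_0$ in both senses.

If $u_0$ is a general distribution, start with a sequence in $C_c^\infty$ that converges to it. After inserting finitely many convex combinations between consecutive terms, we may assume that $\|f_k-f_{k+1}\|_{L^1}\to0$. By \eqref{eq:between}, $u(\cdot,t)-f_{k+1}\to0$ in $L^1_{loc}$ as $k\to\infty$, uniformly for $t\in[t_{k+1},t_k]$. Hence $u(\cdot,t)\to u_0$ as distributions, and Theorem \ref{thm:trace} is proved.

The construction also shows that a bounded solution need not have a trace. If the $f_k$ are alternately $0$ and $1$, then $0\leq u\leq1$ and $u(\cdot,t_k)-f_k\to0$ in $L^1_{loc}$.

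\section{A periodic solution that starts from zero}

To prove Theorem \ref{thm:zero}(a), we place each new family of cubes inside the trenches of the previous one. The trenches then converge to a Sierpi\'nski carpet.

\subsection{The carpet $K$}
Let $r_k=2^{-k^2}$, and let $k_0\geq2$ be a large integer to be fixed below. Put $K_{k_0-1}=\R^n$. Suppose that $K_{k-1}$ is a union of closed cubes of the grid $r_k\Z^n$. From each of them, remove the concentric open cube of side $r_k-4r_{k+1}$. We call the removed cubes the {\bf holes of generation $k$}. The remaining set $K_k$ is a union of closed cubes of the grid $r_{k+1}\Z^n$. Let $K=\bigcap K_k$.

Let $N_k$ be the number of cubes of $K_{k-1}$ in one period. Then
\[
N_{k+1}\leq4n\,(r_k/r_{k+1})^{n-1}N_k,\qquad\text{so}\qquad N_k\leq C(k_0)\,(4n)^k\,r_k^{1-n}.
\]
It follows that $N_kr_k^{\beta}\to0$ for every $\beta>n-1$. Since $K$ contains the hyperplane $\{x_1=0\}$, its Hausdorff dimension is $n-1$.

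Distances to holes are measured in the maximum norm. Any two holes of generation at most $k$ are at least $2r_{k+1}$ apart. Let $F_k\subset K_k$ be the set of points at distance greater than $r_{k+2}$ from all of these holes. In particular, $F_{k_0-1}=\R^n$.

\subsection{Evolution by mean curvature flow}

\begin{proposition}
\label{prop:carpet}
Let $k\geq k_0$, and let $v$ be a bounded solution, continuous up to $t=0$, with $v(\cdot,0)\geq a$ on $F_k$. Then
\[
v(\cdot,C_0r_k^2)\geq a-C\,r_k^2/r_{k+1}\quad\text{on }F_{k-1},
\]
where $C$ depends only on $n$.
\end{proposition}

\begin{proof}
Let $\mathcal Q$ consist of the closed $r_{k+2}$-neighborhoods of the holes of generation at most $k$, and let $w=r_{k+1}/2$. The mutual distances of these cubes are at least $2r_{k+1}-2r_{k+2}\geq2w$. We are therefore in the setting of Section \ref{sec:barriers}, with the solution $-v$ and the constant function $g=-a$.

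Since $r_{k+2}+w\leq r_{k+1}$, a point of $F_{k-1}$ cannot lie in $Q^w$ if $Q$ has generation less than $k$. If it lies in no $Q^w$, we apply Proposition \ref{prop:trench}. Otherwise it lies in a cube $Q^w$ of generation $k$, whose side is at most $r_k$, and we apply Proposition \ref{prop:torus}.
\end{proof}

Put $s_N=C_0\sum_{j>N}r_j^2$. Since $r_k^2/r_{k+1}=2^{-k^2+2k+1}$ is summable, we can fix $k_0$ so that $s_{k_0-1}\leq\ve$ and $C\sum_{k\geq k_0}r_k^2/r_{k+1}\leq\ve$. Let $u^N$ be the periodic solution on $[s_N,\infty)$ with
\[
u^N(x,s_N)=M\big(1-\dist(x,K_N)/r_N\big)_+ .
\]
Then $0\leq u^N\leq M$. Applying Proposition \ref{prop:carpet} for $k=N,\ldots,k_0$ gives $u^N\geq M-\ve$ on $\R^n$ at time $s_{k_0-1}$, and hence at all later times. By (F2), a subsequence converges to a periodic solution $u$ with $0\leq u\leq M$ and $u\geq M-\ve$ for $t\geq\ve$.

If $\dist(x,K)\geq2\rho>0$, then $u^N(\cdot,s_N)=0$ on $B_\rho(x)$ for large $N$. By (F3), $u(x,t)\leq2nt/\rho$ for $t<\rho^2/2n$. This proves Theorem \ref{thm:zero}(a).

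\section{Spikes that leave no trace}

We now turn to the positive statements. For $E\subset\R^n$, the {\bf content} $\cH^{n-1}_\infty(E)$ is the infimum of $\sum\rho_i^{n-1}$ over all covers of $E$ by open balls of radii $\rho_i$.

\subsection{Removing spikes of small content}
We use Brakke's clearing-out lemma in the following form \cite[Proposition 4.23]{Eck}. There is a constant $\theta=\theta(n)>0$ such that, if a smooth properly embedded mean curvature flow passes through $P\in\R^{n+1}$ at time $\rho^2/4n$, then its initial hypersurface has area at least $\theta\rho^n$ in the closed ball of radius $\rho$ about $P$. By mollifying the data, this also holds for the solutions in (F1). Evans--Spruck \cite{ES} used the same lemma to bound extinction times by area.

\begin{proposition}
\label{prop:erase}
There is a constant $\delta=\delta(n)>0$ such that, for every solution $u$ and all $x_0$, $a$, and $s,\rho>0$, the bound
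\[
\cH^{n-1}_\infty\big(\{x\in\overline B_{2\rho}(x_0):u(x,s)\geq a\}\big)<\delta\rho^{n-1}
\]
implies $u(x_0,s+\rho^2/4n)\leq a+\rho$. We may take $s=0$ if $u$ is smooth up to $t=0$.
\end{proposition}

\begin{proof}
Translate so that $x_0$, $s$, and $a$ are zero, and put $T=\rho^2/4n$. The set in question is compact. Cover it by finitely many balls $B_{\rho_i}(x_i)$ with $\sum\rho_i^{n-1}<\delta\rho^{n-1}$. Taking $\delta\leq1$, we have $\rho_i\leq\rho$. Choose $M>|u|$ on $\overline B_{2\rho}\times[0,T]$, and let $v$ be the solution with Lipschitz initial data
\[
v_0(x)=M\max\Big\{0,\ \frac{|x|}{\rho}-1,\ \max_i\Big(2-\frac{|x-x_i|}{\rho_i}\Big)\Big\}.
\]
Comparison with affine functions gives $v\geq M$ on $\partial B_{2\rho}$ at all times. Since $v_0\geq u(\cdot,0)$ in $B_{2\rho}$, we have $u\leq v$ on $B_{2\rho}\times[0,T]$.

Suppose that $z=v(0,T)>\rho$. In the closed ball of radius $\rho$ about $(0,z)$, the graph of $v_0$ is contained in the union of the cones over the balls $B_{2\rho_i}(x_i)$. The part of the $i$th cone between the heights $z\pm\rho$ has area at most $C(\rho_i^n+\rho\,\rho_i^{n-1})$, whatever the value of $M$. The total area is at most $C\delta\rho^n$, which contradicts the clearing-out lemma if $\delta$ is small.
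\end{proof}

Gustin's boxing inequality \cite{Gus} bounds the content of a bounded smooth domain by a dimensional constant times its perimeter. Together with a cutoff function and the coarea formula, it gives
\begin{equation}
\label{eq:boxing}
\cH^{n-1}_\infty\big(\{|f|\geq\lambda\}\cap\overline B_{2\rho}\big)\leq\frac C\lambda\int_{B_{4\rho}}\Big(|Df|+\frac{|f|}{\rho}\Big)
\end{equation}
for continuous $f\in W^{1,1}(B_{4\rho})$. Combining this with Proposition \ref{prop:erase}, we obtain for every constant $m$
\begin{equation}
\label{eq:smoothing}
\Big|u\Big(x,s+\frac{\rho^2}{4n}\Big)-m\Big|\leq\rho+C\rho^{1-n}\int_{B_{4\rho}(x)}\Big(|Du(\cdot,s)|+\frac{|u(\cdot,s)-m|}{\rho}\Big).
\end{equation}

\subsection{Uniqueness}

\begin{proposition}[Theorem \ref{thm:zero}(b) and Theorem \ref{thm:sobolev}(b), continuous data]
\label{prop:cont}
Let $u_0$ be continuous, and let $u$ be a solution. Suppose that, as $t\to0$, $u(\cdot,t)\to u_0$ either in $W^{1,1}_{loc}$ or locally uniformly outside a closed set $K$ with $\cH^{n-1}(K)=0$. Then the convergence is locally uniform on $\R^n$. Such a solution vanishes if $u_0=0$, and there is at most one that is periodic.
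\end{proposition}

\begin{proof}
Fix $x$, $\rho$, and $\lambda>0$. The content of $\{|u(\cdot,s)-u_0|\geq\lambda\}\cap\overline B_{2\rho}(x)$ tends to zero as $s\to0$. In the first case this follows from \eqref{eq:boxing}. In the second, cover $K\cap\overline B_{2\rho}(x)$ by open balls with $\sum\rho_i^{n-1}$ small, and use uniform convergence on the compact set that remains. We apply Proposition \ref{prop:erase} to $\pm u$, then let $s\to0$ and $\lambda\to0$. This gives
\[
|u(x,\rho^2/4n)-u_0(x)|\leq\rho+\sup_{B_{2\rho}(x)}|u_0-u_0(x)|,
\]
which proves locally uniform convergence. If $u_0=0$, letting $\rho\to\infty$ in (F3) gives $u\equiv0$. Uniqueness in the periodic case follows from the maximum principle on $\T^n$.
\end{proof}

\begin{proposition}[Theorem \ref{thm:sobolev}(b), $p\geq n$]
Two periodic solutions with the same limit $u_0$ in $W^{1,n}(\T^n)$ are equal.
\end{proposition}

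\begin{proof}
In \eqref{eq:smoothing}, let $m$ be the mean of $u(\cdot,s)$ over $B=B_{4\rho}(x)$. We use the inequalities of Poincar\'e and H\"older and let $s\to0$, to find
\[
\Big|u(x,\rho^2/4n)-\frac1{|B|}\int_Bu_0\Big|\leq\rho+C\|Du_0\|_{L^n(B)}.
\]
The right-hand side tends to zero with $\rho$, uniformly in $x$. Hence the difference of the two solutions tends to zero uniformly as $t\to0$, and the maximum principle on $\T^n$ shows that it vanishes.
\end{proof}

\subsection{Existence}

\begin{proposition}[Theorem \ref{thm:sobolev}(a)]
\label{prop:exist}
Let $f_k$ be smooth periodic functions with $f_k\to u_0$ in $W^{1,p}(\T^n)$, and let $u^k$ be the solutions with initial data $f_k$. A subsequence converges smoothly on compact subsets of $\R^n\times(0,\infty)$. Every such limit $u$ satisfies $u(\cdot,t)\to u_0$ in $W^{1,p}(\T^n)$ as $t\to0$.
\end{proposition}

\begin{proof}
By \eqref{eq:smoothing} with $s=m=0$ and the maximum principle, the $u^k$ are uniformly bounded for $t\geq\tau$, for each $\tau>0$. So (F2) provides a convergent subsequence.

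Regard the graph of $u^k$ as a closed hypersurface of $\T^n\times\R$, with second fundamental form $A$, mean curvature $H$, and area element $d\mu=W\,dx$, where $W=\sqrt{1+|Du^k|^2}$. In the normal parametrization, we have \cite{EH1}
\[
\partial_t\,d\mu=-H^2d\mu,\qquad(\partial_t-\Delta)W=-|A|^2W-2W^{-1}|\nabla W|^2.
\]
Hence $(\partial_t-\Delta)W^{p-1}\leq0$, and $\int W^p\,dx=\int W^{p-1}d\mu$ is nonincreasing. Also, $|u^k_t|=|H|W$, so the Cauchy--Schwarz inequality and the decay of area give
\[
\|u^k(\cdot,t)-f_k\|_{L^1}\leq\int_0^t\!\!\int|H|\,d\mu\,dt'\leq\sqrt t\int_{\T^n}\sqrt{1+|Df_k|^2}.
\]
Passing to the limit, we see that $u(\cdot,t)\to u_0$ in $L^1$ and that
\[
\|(1,Du(\cdot,t))\|_{L^p}\leq\|(1,Du_0)\|_{L^p}.
\]
By lower semicontinuity, the left-hand side tends to the right-hand side as $t\to0$. If $p>1$, uniform convexity of $L^p$ gives strong convergence of the gradients. If $p=1$, Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} gives $\int|Du(\cdot,t)-V|\to\int|Du_0-V|$ for every continuous vector field $V$, and we take $V$ close to $Du_0$ in $L^1$. Poincar\'e's inequality completes the proof.
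\end{proof}

\section{A Sobolev graph with two evolutions}

It remains to prove Theorem \ref{thm:sobolev}(c). Here a spike placed at a point of discontinuity of $u_0$ decides the outcome, however thin it is.

\subsection{The initial graph $u_0$}
Write $x=(x',y)\in\R^{n-1}\times\R$ and $r=|x'|$, and put $\alpha=(2n+1)^{-2}$. Choose a periodic function $0\leq u_0\leq1$ that is smooth outside $\Z^n$ and homogeneous of degree zero in $B_{1/3}\setminus\{0\}$, where it satisfies
\[
u_0=1\ \text{ if }|y|\leq\tfrac12\alpha r,\qquad u_0=0\ \text{ if }|y|\geq\tfrac34\alpha r.
\]
Since $|Du_0|\leq C/|x|$ near the origin, $u_0\in W^{1,p}(\T^n)$ for all $p<n$.

For large $k$, let $0\leq\chi_k\leq1$ be a smooth periodic function that equals $1$ on $B_{1/k}$, is supported in $\Z^n+B_{2/k}$, and has $|D\chi_k|\leq Ck$. The smooth functions
\[
f_k^-=(1-\chi_k)u_0,\qquad f_k^+=(1-\chi_k)u_0+\chi_k
\]
both converge to $u_0$ in $W^{1,p}(\T^n)$ for all $p<n$. Proposition \ref{prop:exist} provides two limit solutions $u^-$ and $u^+$, and both attain $u_0$ in all these spaces. We will show that, for small $t$,
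\begin{equation}
\label{eq:two}
u^-(0,t)\leq\Lambda\sqrt t,\qquad u^+(0,t)\geq1-\Lambda\sqrt t.
\end{equation}

\subsection{Two expanding domains}
We construct functions $\phi=\phi^\pm$ and constants $c=c^\pm>0$ such that $\phi(0,t)\geq c\sqrt t$ and, in the region $\{0<\phi<c\sqrt t\}$,
\begin{equation}
\label{eq:phi}
1\leq|D\phi|\leq2,\qquad|D^2\phi|\leq\frac C{\sqrt t},\qquad\phi_t\leq\Delta\phi-\phi_{\nu\nu},\qquad\text{where }\nu=\frac{D\phi}{|D\phi|}.
\end{equation}

For $\phi^+$, let $h$ solve $h_t=\frac12\Delta h$ on $\R^{n-1}$ with $h(x',0)=|x'|$. This function is convex and even, with $|Dh|\leq1$, $|D^2h|\leq C/\sqrt t$, and $h\leq r+\sqrt{nt}$. By scaling, its minimum $h(0,t)$ is a positive multiple of $\sqrt t$. Put
\[
\phi^+=\tfrac14\alpha h-|y|,\qquad c^+=\tfrac14\alpha\,h(0,1).
\]
In the region $\{\phi^+<c^+\sqrt t\}$ we have $y\neq0$. The last inequality of \eqref{eq:phi} reads $h_t\leq a^{ij}(\frac14\alpha Dh)\,h_{ij}$. It holds because $h$ is convex and the matrix $a^{ij}$ is at least half the identity here.

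For $\phi^-$, put $\xi=r/\sqrt t$ and
\begin{gather*}
b(\xi)=(2n+2)e^{-2n(\xi-1)},\qquad\gamma(\xi)=\xi+2n-b(\xi),\\
\phi^-=|y|-\alpha\sqrt t\,\gamma(\xi),\qquad c^-=\alpha.
\end{gather*}
The function $\gamma$ is increasing, $\gamma(1)=-1$, and $\gamma(\xi)\geq\xi$ for $\xi\geq2$. In the region $\{\phi^-<\alpha\sqrt t\}$, we therefore have $\xi>1$ and $0<\alpha\gamma'\leq1$. We check \eqref{eq:phi} for the two smooth functions obtained by writing $\pm y$ for $|y|$. The first two conditions are clear. The last one says that
\[
\gamma-\xi\gamma'-\frac{2\gamma''}{1+\alpha^2\gamma'^2}-\frac{2(n-2)}{\xi}\,\gamma'\geq0 .
\]
Since $\gamma'=1+2nb$ and $\gamma''=-4n^2b$, the left-hand side is at least
\begin{align*}
&2n-b-2n\xi b+4n^2b-2(n-2)(1+2nb)\\
&\qquad=4-b\,\big(1+2n(\xi-4)\big)\geq4-(2n+2)e^{-6n}>0,
\end{align*}
where we used $1+s\leq e^s$.

\subsection{Barriers for the mean curvature flow}
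For either choice of $\phi$ and $c$, we define
\[
U=\sqrt t\,\big(\Lambda+c\,\psi(\sigma)\big),\qquad\sigma=\frac{\phi}{c\sqrt t},\qquad\text{on }\{\phi>0\}.
\]
Like the complete graphs in \cite{SS}, this function blows up along a moving boundary.

\begin{proposition}
\label{prop:cone}
If $\Lambda$ is large, no solution can touch $U$ from below for a first time at a point of $\{\phi>0\}$.
\end{proposition}

\begin{proof}
Where $\sigma>1/2$, we have $U=\Lambda\sqrt t$, which is a strict supersolution. Suppose that $\sigma\leq1/2$ at the touching point. If $\phi=\phi^-$ and $y=0$ there, we write $y$ for $|y|$. This does not decrease $U$ nearby, and does not change it at the point. So we may assume that $\phi$ is smooth and satisfies \eqref{eq:phi}. Since $\psi\geq0$ and $\psi'\leq0$,
\[
U_t=\frac{\Lambda+c\psi-c\sigma\psi'}{2\sqrt t}+\psi'\phi_t\geq\frac{\Lambda}{2\sqrt t}+\psi'(\Delta\phi-\phi_{\nu\nu}).
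\]
On the other hand, $DU=\psi'D\phi$, and
\[
a^{ij}(DU)\,U_{ij}=\psi'(\Delta\phi-\phi_{\nu\nu})+\frac{\psi'\phi_{\nu\nu}+\psi''|D\phi|^2/(c\sqrt t)}{1+\psi'^2|D\phi|^2}.
\]
By \eqref{eq:psi} and \eqref{eq:phi}, the last fraction is at most $C/\sqrt t$. Thus $U$ is a strict supersolution if $\Lambda>2C$.
\end{proof}

Let $v$ be the solution with initial data $f_k^-$ if $\phi=\phi^-$, and with initial data $1-f_k^+$ if $\phi=\phi^+$. From $\gamma(\xi)\geq\xi$ for $\xi\geq2$ and $h\leq r+\sqrt{nt}$, we have
\begin{gather*}
\{\phi^-(\cdot,t)>0\}\subset\{|y|\geq\alpha r\}\cup B_{C\sqrt t},\\
\{\phi^+(\cdot,t)>0\}\subset\{|y|\leq\tfrac13\alpha r\}\cup B_{C\sqrt t}.
\end{gather*}
These inclusions have two consequences. First, if $t_0$ is small in terms of $k$, then $v(\cdot,0)=0$ on $\{\phi(\cdot,t_0)>0\}\cap\overline B_{1/4}$. Second, there are $\rho_0,T>0$, independent of $k$, such that $v(\cdot,0)$ vanishes within distance $\rho_0$ of $\{\phi(\cdot,t)>0\}\cap\partial B_{1/4}$ for all $t\leq T$. After decreasing $T$, (F3) gives
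\[
v(x,t-t_0)\leq2nt/\rho_0<\Lambda\sqrt t\leq U(x,t)
\]
at these boundary points, for $t_0\leq t\leq T$.

Since $U\to\infty$ as $\phi\to0$, Proposition \ref{prop:cone} shows that $v(x,t-t_0)<U(x,t)$ throughout $\{\phi>0\}\cap\overline B_{1/4}$ for $t_0\leq t\leq T$. At the origin, $U=\Lambda\sqrt t$. Letting $t_0\to0$ and then $k\to\infty$, we obtain \eqref{eq:two}. Hence $u^+\neq u^-$, which proves Theorem \ref{thm:sobolev}(c).

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Ang} S. B. Angenent, \emph{Shrinking doughnuts}, Nonlinear diffusion equations and their equilibrium states, 3, Birkh\"auser, 1992, 21--38.

\bibitem{ACI} S. B. Angenent, D. L. Chopp, and T. Ilmanen, \emph{A computed example of nonuniqueness of mean curvature flow in $\R^3$}, Comm. Partial Differential Equations \textbf{20} (1995), 1937--1958.

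\bibitem{CHN} K. Chen, R. Hu, and Q.-H. Nguyen, \emph{Well-posedness for the mean curvature flow on the half-space and on bounded domains}, arXiv:2608.08901.

\bibitem{CK} K.-S. Chou and Y.-C. Kwong, \emph{General initial data for a class of parabolic equations including the curve shortening problem}, Discrete Contin. Dyn. Syst. \textbf{40} (2020), 2963--2986.

\bibitem{Clu} J. Clutterbuck, \emph{Parabolic equations with continuous initial data}, Ph.D. thesis, Australian National University, 2004.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Sharp estimates for mean curvature flow of graphs}, J. Reine Angew. Math. \textbf{574} (2004), 187--195.

\bibitem{DS} P. Daskalopoulos and M. S\'aez, \emph{Uniqueness of entire graphs evolving by mean curvature flow}, arXiv:2110.12026.

\bibitem{DN} G. Drugan and X. H. Nguyen, \emph{Mean curvature flow of entire graphs evolving away from the heat flow}, arXiv:1511.07985.

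\bibitem{Eck} K. Ecker, \emph{Regularity theory for mean curvature flow}, Birkh\"auser, 2004.

\bibitem{EH1} K. Ecker and G. Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. \textbf{130} (1989), 453--471.

\bibitem{EH2} K. Ecker and G. Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. \textbf{105} (1991), 547--569.

\bibitem{ES} L. C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature III}, J. Geom. Anal. \textbf{2} (1992), 121--150.

\bibitem{Gus} W. Gustin, \emph{Boxing inequalities}, J. Math. Mech. \textbf{9} (1960), 229--239.

\bibitem{KL} H. Koch and T. Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. \textbf{16} (2012), 209--235.

\bibitem{LS} B. S. Lambert and O. C. Schn\"urer, \emph{Instability of mean curvature flow in expander coordinates}, arXiv:2610.32819.

\bibitem{SS} M. S\'aez and O. C. Schn\"urer, \emph{Mean curvature flow without singularities}, J. Differential Geom. \textbf{97} (2014), 545--570.

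\bibitem{Sob} A. Sobnack, \emph{A delayed interior area-to-height estimate for the curve shortening flow}, preprint.

\bibitem{ST} A. Sobnack and P. M. Topping, \emph{Delayed parabolic regularity for curve shortening flow}, arXiv:2408.04049.

\bibitem{Wid} D. V. Widder, \emph{Positive temperatures on an infinite rod}, Trans. Amer. Math. Soc. \textbf{55} (1944), 85--95.

\end{thebibliography}

\end{document}
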